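\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}

\title{Universal finitary codes with optimal tails\\ and no entropy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey, Holroyd, Peres and Romik constructed a finitary map with exponential tails that codes a given Bernoulli target from every fully supported Bernoulli source whose entropy is larger by a prescribed amount. We remove the prescribed gap and the support condition, and we find the optimal tails. For each source alphabet and each target $q$, we construct one finitary map that is a homomorphism from $B(p)$ to $B(q)$ whenever $h(p)\ge h(q)$, equality included. Its coding length exceeds $n$ with probability at most $Cn^{-1/2}\exp(-c(h(p)-h(q))^2n)$, where $C$ and $c$ do not depend on $p$. No universal map can improve either the power of $n$ or the power of the gap. We also show that no finitary map is a finitary isomorphism from two different sources of full support to the same target.
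\end{abstract}

\section{Introduction}

Let $\A=\{1,\dots,a\}$ and $\B=\{1,\dots,b\}$. For a probability vector $p$, write $\PP_p=p^\z$ for the product measure, $B(p)$ for the Bernoulli shift, and $h(p)=-\sum_ip(i)\log p(i)$ for its entropy. Let $\Omega\subseteq\A^\z$ be measurable and shift-invariant, and let $\varphi:\Omega\to\B^\z$ be a measurable map that commutes with the shift. We call $\varphi$ {\bf finitary} if each $x\in\Omega$ has an $N$ such that $\varphi(y)_0=\varphi(x)_0$ whenever $y\in\Omega$ agrees with $x$ on $[-N,N]$. The least such $N$ is the {\bf coding length} $N_\varphi(x)$. The map is a {\bf homomorphism} from $B(p)$ to $B(q)$ if $\PP_p(\Omega)=1$ and $\varphi$ carries $\PP_p$ to $\PP_q$. This is possible only when $h(p)\ge h(q)$.

Keane and Smorodinsky constructed finitary homomorphisms for $h(p)>h(q)$ \cite{ks1} and finitary isomorphisms for $h(p)=h(q)$ \cite{ks2}. Del Junco \cite{dj1,dj2} obtained one-sided versions. For unequal entropies, Serafin \cite{ser} made the expected coding length finite. Harvey, Holroyd, Peres and Romik \cite{hhpr} then found, for each $\eps_0>0$, a single map with exponential tails that serves all $p$ of full support with $h(p)\ge h(q)+\eps_0$. Later work has treated more general targets \cite{as,ms}.

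For equal entropies, Harvey and Peres \cite{hp} showed that $\EE_pN_\varphi^{1/2}=\infty$ unless $p$ and $q$ have the same informational variance. Gabor \cite{g1} constructed isomorphisms with finite moments of all orders below $1/2$. He also showed \cite{g2} that exponential tails force $p$ to be a permutation of $q$. His isomorphisms depend on the source.

Our main result covers the whole range $h(p)\ge h(q)$ with one map and one tail bound. We assume throughout that $q$ has positive entries and that $0<h(q)\le\log a$, which excludes only trivial cases.

\begin{thm}\label{main}
Given $a$ and $q$, there are a finitary map $\varphi:\Omega\to\B^\z$ and constants $C,c>0$ with the following property. For every probability vector $p$ on $\A$ with $\eps:=h(p)-h(q)\ge0$, the map $\varphi$ is a homomorphism from $B(p)$ to $B(q)$, and
$$\PP_p(N_\varphi>n)\le\frac{C}{\sqrt n}\,e^{-c\eps^2n}\qquad(n\ge1).$$
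Moreover, $\varphi(x)_0$ depends only on $(x_i)_{i<0}$.
\end{thm}

To our knowledge, the bound $C/\sqrt n$ at equal entropy is new even for a single source, although our map, unlike Gabor's, is not claimed to be invertible. Both exponents in Theorem \ref{main} are optimal for universal maps.

\begin{thm}\label{lower}
Let $\varphi$ be a finitary map that is a homomorphism from $B(p')$ to $B(q)$ for every $p'$ of full support with $h(p')>h(q)$. Let $p$ be non-uniform with full support. Put $\eps=h(p)-h(q)$ and $\gamma=h(p)+\log\max_ip(i)>0$.
\begin{enumerate}
\item If $\eps=0$ and $\varphi$ is also a homomorphism from $B(p)$ to $B(q)$, then $\liminf_n n^{-1/2}\,\EE_p\min(N_\varphi,n)>0$.
\item If $0<\eps<\gamma$ and $\PP_p(N_\varphi>n)=O(e^{-\alpha n})$, then $\alpha\le2a\eps^2/\gamma^2$.
\end{enumerate}
\end{thm}

When $h(q)<\log a$, there are sources as in (i), and (ii) bounds the rate by a constant times $\eps^2$ near each of them. Part (i) needs no assumption on variances and applies even when $p=q$.

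Nor can the homomorphisms at equal entropy be made finitarily invertible. The next result answers the first open problem of \cite{hhpr} negatively for sources with nested supports, if a finitary isomorphism is required, as usual, to have a finitary inverse.

\begin{thm}\label{noiso}
Suppose that the finitary map $\varphi$ is a finitary isomorphism from $B(p)$ to $B(q)$ and a homomorphism from $B(p')$ to $B(q)$, where $\operatorname{supp}p'\subseteq\operatorname{supp}p$. Then $p'=p$.
\end{thm}

We outline the method. The code of \cite{hhpr} cuts the source at markers and, following Elias \cite{elias}, uses only the order of the symbols in each block. It discards the block lengths and the symbol counts, and this loss is why it needs a prescribed gap. We recover that entropy through a hierarchy of blocks, in the spirit of \cite{ks1,peres}.

The source is read from left to right. Extracted randomness is stored in one real number, which stays exactly uniform whatever the source is. Output symbols are drawn from this number in batches and are dispensed last in, first out, much as in Meshalkin's code \cite{mesh}. The storing and drawing operations are real-valued versions of those in asymmetric numeral systems and bits-back coding \cite{duda,tbb,sev}, and the draw is the interval algorithm \cite{hh}. Passing spare randomness in one direction only recalls del Junco's joinings \cite{dj1,dj2}. The map $\varphi$ is obtained by coupling from the past \cite{pw}.

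Two further devices give the tail bound. Each block leaves a margin of the order of the square root of its length, so that the stored number is rarely exhausted. And a long block is left unprocessed when one of its suffixes shows a surplus of entropy. This local test allows exponential tails although the hierarchy is infinite.

\section{Simulations}

From now on $h=h(q)$.

\subsection{Exchanging symbols with a uniform variable}

A {\bf register} is a number $u\in[0,1)$. Let $Q_j=\sum_{i\le j}q(i)$, and call $[Q_{j-1},Q_j)$ the $j$-th {\bf cell}. A {\bf draw} returns the index $j$ of the cell containing $u$, and replaces $u$ by $(u-Q_{j-1})/q(j)$.

Let $\pi$ be a probability vector on a finite ordered set, and let $\pi(e)>0$. To {\bf push} the item $e$ is to replace $u$ by $\sum_{e'<e}\pi(e')+\pi(e)u$. The {\bf weight} of this push is $-\log\pi(e)$. The following is immediate.

\begin{lemma}\label{unif}
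Let $u$ be uniform. After a draw, the symbol has law $q$, and the register is uniform and independent of it. After pushing an item that has law $\pi$ and is independent of $u$, the register is uniform.
\end{lemma}

\subsection{Simulating from an unknown register}

Consider a given sequence of pushes and draws. The {\bf tracker} is a half-open interval, initially $[0,1)$, which evolves as follows. A push is applied to all its points. So is a draw, if the tracker lies in one cell, and the draw is then called {\bf known}. Otherwise the draw is {\bf unknown}, and the tracker is reset to $[0,1)$.

The {\bf depth} is minus the logarithm of the length of the tracker. An unknown draw {\bf loses} the depth present just before it. Let $\Delta_i$ be the total depth lost in the first $i$ draws. None of these quantities depends on the initial register.

Now fix an initial register. Let $U_i$ be its value just before the $i$-th draw, let $Z_i$ be the symbol drawn, and let $P_i$ be the total weight of the earlier pushes. Put
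$$\Gamma_i=-\log\min_{1\le j<b}|U_i-Q_j|,\qquad H_i=P_i+\sum_{j\le i}\log q(Z_j).$$

\begin{lemma}\label{track}
\begin{enumerate}
\item A known draw returns the same symbol for every initial register. It remains known if the tracker is started from a smaller interval.
\item In a series of draws with no push between them, only the first unknown draw can lose depth. If this is draw $i$, it loses at most $\Gamma_i$.
\item If draw $i$ is unknown, and $y$ of the first $i$ draws are unknown, then $H_i+y\log(1/\max_jq(j))\le\Delta_i$.
\end{enumerate}
\end{lemma}

\begin{pf}
By induction, the tracker contains the register, and nested trackers stay nested. This gives (i). At an unknown draw the tracker contains $U_i$ and some $Q_j$ with $1\le j<b$, so its depth is at most $\Gamma_i$. It then equals $[0,1)$ until the next push. This gives (ii). A push adds its weight to the depth, and a known draw of $Z_j$ adds $\log q(Z_j)$. After an unknown draw $i$ the depth is zero, so $P_i+\sum\log q(Z_j)=\Delta_i$, where the sum is over the known draws $j\le i$. This gives (iii).
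\end{pf}

\section{Construction of the homomorphism}

The map is defined through {\bf runs} of an algorithm. A run starts at a time $t_0$ and reads $x_{t_0},x_{t_0+1},\dots$. It holds a memory, a register, and a {\bf stack} $z\in\B^{\mathbb N}$ whose first entry is the top. The initial register and stack are arbitrary. Informally, the steps are these.

\medskip
{\bf Step 1:} Divide the input into nested blocks, using the ends of long constant strings as markers.

{\bf Step 2:} When a block ends, either accept it or decline it. If it is accepted, the memory retains only its symbol counts and some boundary data.

{\bf Step 3:} Push what the memory forgets into the register. Draw symbols from the register onto the stack, and output one symbol from the stack at each time.

{\bf Step 4:} Let $\varphi(x)_t$ be the output at time $t$ on which all runs started long enough ago agree.

\bigskip\noindent{\bf Formal definition of $\varphi$}
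\medskip

Choose $\rho<1$ such that $\max_ip(i)\le\rho$ whenever $h(p)\ge h$, and an integer $w$ with $\rho^{-w}\ge625$. There are three more parameters: reals $\mu,\beta\ge1$ and an integer $w_0\ge16(\mu+1)^2$. They are fixed in Section \ref{proof} and depend only on $a$ and $q$. Put $w_k=w_0+kw$.

\paragraph{Markers and blocks.}
The {\bf level} of a time $t>t_0$ is the largest $k\ge1$ such that $t-w_k\ge t_0$ and
$$x_{t-w_k}=\dots=x_{t-1}\ne x_t,$$
or $0$ if there is no such $k$. The level of $t_0$ is $\infty$. For $k\ge1$, a {\bf $k$-marker} is a time of level at least $k$, and a {\bf marker} is a $1$-marker. A {\bf $k$-block}, or block of level $k$, is an interval $(s,t]$ between consecutive $k$-markers. The number $k$ is regarded as part of the block, and the {\bf word} of the block is $x_{s+1}\dots x_t$.

If $s>t_0$ is a marker, then $x_{s-1}\ne x_s$. So all later times have the same levels as in a run started at $s$. In particular, every block has length at least $w_1$.

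The {\bf label} of a $k$-block $(s,t]$ consists of $k$, the symbols $x_s$ and $x_t$, the level of $t$, and the number of occurrences of each symbol in the word.

\paragraph{The memory.}
The memory holds $x_{t_0}$, the labels of a list of consecutive {\bf pending} blocks starting at $t_0$, and the raw word read since the last of them. After $x_t$ is read, the blocks ending at $t$ are {\bf processed} in increasing order of level. A {\bf stage} is a moment just after a symbol is read or a block is processed.

Every $1$-block is {\bf accepted}: it becomes pending, and its label replaces the raw word.

Given a label $\lambda$ of level $k$ with initial symbol $x_s$, let $\mathcal W(\lambda)$ be the set of words $y$ with the following property. In a run that reads $x_s$ and then $y$, the first $k$-block has word $y$, is accepted, and has label $\lambda$. For an accepted block $J$ with label $\lambda$, put
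$$\iota(J)=\log|\mathcal W(\lambda)|,\qquad
\chi(J)=\Big\lfloor\frac12\Big(|J|+\frac{\iota(J)}h\Big)-\mu\sqrt{|J|}\Big\rfloor .$$
Then
\begin{equation}\label{quota}
|J|/4\le\chi(J)\le D|J|,\qquad\text{where }D=(\log a)/h .
\end{equation}

Now let $I=(s,t]$ be a $k$-block with $k\ge2$. When it is processed, it is partitioned by pending blocks $J_i=(s_{i-1},s_i]$, $1\le i\le r$, of lower levels. We {\bf decline} $I$, and change nothing, if for some $i$
\begin{equation}\label{test}
\sum_{j\ge i}\big(\iota(J_j)-h|J_j|\big)>\beta\sqrt{m_i\,(t-s_{i-1})},
\end{equation}
where $m_i=k+1-\min(k,\text{level of }s_{i-1})$. Otherwise we {\bf accept} $I$, and its label replaces those of $J_1,\dots,J_r$. The rule at level $k$ uses $\iota$ only at lower levels, so the definition is not circular.

\begin{lemma}\label{product}
The way a $k$-block $(s,t]$ is processed depends only on $k$ and $x_s,\dots,x_t$. Suppose that at some stage the memory holds labels $\lambda_1,\dots,\lambda_r$ and a raw word. The inputs that produce this memory are exactly the concatenations of $x_{t_0}$, one word from each $\mathcal W(\lambda_i)$, and the raw word.
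\end{lemma}

\begin{pf}
From the end of time $s$ until the block $J=(s,t]$ is processed, only blocks inside $J$ are processed. Their tests involve only labels inside $J$, and $m_1=1$ whatever the level of $s$. This proves the first claim.

Hence $J$ is accepted with label $\lambda$ exactly when it has the initial symbol of $\lambda$ and its word lies in $\mathcal W(\lambda)$. In that case the memory becomes the memory at the end of time $s$ with $\lambda$ appended. The memory at one stage and the subsequent input determine the memory at all later stages. So the word of a pending block can be replaced by any other word in $\mathcal W(\lambda)$ without changing the present memory.
\end{pf}

Suppose that $I$ is accepted with label $\lambda$, and let $J_1,\dots,J_r$ be as above. The list of their labels determines $\lambda$ and the outcome of (\ref{test}). By Lemma \ref{product}, the fraction of the words in $\mathcal W(\lambda)$ that give this list is
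\begin{equation}\label{pi}
\pi_\lambda(\text{list})=\exp\Big(\sum_i\iota(J_i)-\iota(I)\Big).
\end{equation}
So $\iota(I)\ge\sum_i\iota(J_i)$. Since the square root is subadditive, also $\chi(I)\ge\sum_i\chi(J_i)$.

\paragraph{The register and the stack.}
Fix an order on words and on lists of labels. Every symbol drawn from the register is placed on top of the stack. At each time $t>t_0$, the run first removes the top entry of the stack. This is its {\bf output} at time $t$. It then reads $x_t$ and processes blocks, as follows.
\begin{itemize}
\item For a $1$-block $I$ with label $\lambda$, it pushes the word of $I$, using the uniform law on $\mathcal W(\lambda)$. It then makes $\chi(I)$ draws.
\item For an accepted block $I$ of higher level, it first makes $\chi(I)-\sum_i\chi(J_i)$ draws. It then pushes the list of labels of the $J_i$, using $\pi_\lambda$.
\end{itemize}
At every stage, the total weight pushed is $\sum\iota(J)$ and the number of draws made is $\sum\chi(J)$, with both sums over the pending blocks.

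An output is {\bf known} if it comes from a known draw. It is {\bf unknown} if it comes from an unknown draw or from the initial stack. Which outputs are known, and their values, depend only on the input.

\paragraph{The map.}
Say that $x$ is {\bf settled at $t$ with radius $n\ge1$} if the output at time $t$ is the same for all runs that start no later than $t-n$ and whose input agrees with $x$ on $[t-n,t-1]$. This property persists when $n$ increases.

Let $\Omega$ be the set of $x$ that are settled at every $t$ with some radius, and let $\varphi(x)_t$ be the common output. Then $\Omega$ is measurable, and $\varphi$ commutes with the shift, is finitary, and depends only on the strict past. If $x\in\Omega$ is settled at $0$ with radius $n$, then $N_\varphi(x)\le n$.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $p$ with $\eps=h(p)-h\ge0$, and put
$$\theta=\max_ip(i),\qquad L_k=\theta^{-w_k},\qquad R=\frac{L_{k+1}}{L_k}=\theta^{-w}\in[625,a^w].$$
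The number $L_k$ is the order of the length of a $k$-block. We use one more parameter $\Lambda>a^{w_1}\log a$. Let $k_*$ be the least $k$ with $\eps\sqrt{L_k}\ge\Lambda$, and let $k_*=\infty$ if $\eps=0$. Then
\begin{equation}\label{kstar}
k_*\ge2,\qquad \eps^2L_k\le\Lambda^2R\quad(k\le k_*),\qquad 5^k\log L_k\le4\sqrt{L_k}\quad(k\ge1).
\end{equation}

We write $K$ for positive constants that depend only on $a$, $q$ and the fixed number $w$. We write $C$ and $c$ for constants that may also depend on the other parameters. None of them depends on $p$. The parameters are chosen in the order $\mu$ (Lemma \ref{faults}), $w_0$, $\Lambda$ (Lemma \ref{attempt}), $\beta$ (Lemma \ref{cost}). The choices of $\mu$ and $\Lambda$ use Lemma \ref{cost} only through a constant $K$, so there is no circularity.

The {\bf standard run} starts at time $0$ with any fixed symbol $X_0$. Its input $X_1,X_2,\dots$ is i.i.d.\ with law $p$. Its initial register is uniform, its initial stack has law $q^{\mathbb N}$, and all these are independent. All estimates are uniform in $X_0$, so they apply conditionally to a run restarted at a marker. Table 1 lists the notation, part of which is defined below.

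\begin{table}[ht]
\caption{Notation for the standard run}
\begin{center}
\begin{tabular}{l|l}
$T_k$ & first $k$-marker after time $0$\\
$N_k(t)$ & number of $k$-markers in $(0,t]$\\
$v(J)$, $V(t)$ & cost of $J$; largest total pending cost up to time $t$\\
$\Xi$, $\Upsilon$ & centered information of the input and of the draws\\
$F(t)$ & $V(t)$ plus the fluctuations of $\Xi$ and $\Upsilon$\\
$G(t)$ & largest time since the last marker, up to time $t$\\
$\Gamma(t)$ & $\max_{i\le Dt}\Gamma_i$\\
$W(t)$ & number of draws by the end of time $t$, minus $t$
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{markers}
\begin{enumerate}
\item Each $t\ge1$ is a $k$-marker with probability at most $a/L_k$. For $\zeta\ge1$, we have $\EE\zeta^{N_k(t)}\le\exp((\zeta-1)at/L_k)$.
\item Given the input up to any stopping time, the wait for the next $k$-marker exceeds $yL_k$ with probability at most $Ke^{-y/K}$.
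\item For $j\le k$, the number of $j$-blocks in the first $k$-block exceeds $yR^{k-j}$ with probability at most $Ke^{-y/K}$.
\end{enumerate}
\end{lemma}

\begin{pf}
A string of length $w_k$ with a given first symbol is constant with probability at most $\theta^{w_k-1}\le a/L_k$. Restarting at each marker, we see that $m$ given times are all $k$-markers with probability at most $(a/L_k)^m$. Expanding $(1+(\zeta-1))^{N_k(t)}$ gives (i).

For (ii), consider the event that $w_k$ copies of a fixed most likely symbol are followed by a different symbol. At a given location it has probability $(1-\theta)/L_k$. Occurrences cannot overlap, and occurrences at disjoint locations are independent. By the second moment method, any $\lceil L_k\rceil+w_k\le KL_k$ fresh symbols contain an occurrence with probability at least $(1-\rho)/2$. This gives (ii).

For (iii), put $m=yR^{k-j}$. If there are more than $m$ blocks, then $T_k>yL_k/(4a)$ or $N_j(mL_j/(4a))\ge m$. By (i) with $\zeta=e$, the second event has probability at most $e^{-m/2}$.
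\end{pf}

\begin{lemma}\label{exact}
The outputs of the standard run are i.i.d.\ with law $q$. The symbols $Z_1,Z_2,\dots$ are i.i.d.\ with law $q$, and each $U_i$ is uniform.
\end{lemma}

\begin{pf}
Index the stages by time and level. We claim that two statements hold at every stage, conditionally on the memory.
\begin{itemize}
\item The past outputs, the stack entries and the register are independent, with laws $q$, $q$ and uniform.
\item The symbols drawn so far and the register are independent, with laws $q$ and uniform. (The number of these symbols is a function of the memory.)
\end{itemize}
Making an output or reading a fresh symbol preserves both statements. By Lemma \ref{unif}, so does a series of draws whose length is determined by the memory.

Consider a push, and condition on the new memory. This determines whether a block has just been accepted, and its label $\lambda$. All words in $\mathcal W(\lambda)$ are equally likely, because they have the same symbol counts. So by Lemma \ref{product}, the pushed item has exactly the law used to push it. The old memory is the new memory together with this item. The number of draws made before the push depends only on the new memory. Hence the item is conditionally independent of the variables in either statement, and Lemma \ref{unif} applies. This proves the claim.

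The number of draws tends to infinity by (\ref{quota}), so the first two assertions follow. Whether the $i$-th draw is made while processing a given block is determined by the memory at that point, and given this memory $U_i$ is uniform.
\end{pf}

Define the {\bf cost} of an accepted block $J$ by
$$v(J)=\sqrt{|J|}+g(J),\qquad g(J)=-\sum_{t\in J}\log p(X_t)-\iota(J).$$
We have $g(J)\ge0$, since $e^{-g(J)}$ is the probability of the set $\mathcal W(\lambda)$. By (\ref{pi}), accepting a block of level at least $2$ does not increase the total cost of the pending blocks. Let $V(t)$ be the maximum of this total over all stages up to the end of time $t$. Put
$$\Xi(t)=\sum_{s=1}^t\big(-\log p(X_s)-h(p)\big),\qquad\Upsilon(i)=\sum_{j=1}^i\big(-\log q(Z_j)-h\big),$$
$$F(t)=V(t)+\max_{s\le t}|\Xi(s)|+\max_{i\le Dt}|\Upsilon(i)| .$$
Since $\EE\,p(X_1)^{-1/2}\le\sqrt a$, the increments of $\Xi$ have an exponential moment bounded uniformly in $p$. The maximal form of Bernstein's inequality, with Lemmas \ref{markers} and \ref{exact}, gives for $t\ge1$
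\begin{gather}
\PP\big(F(t)-V(t)>y\big)\le4\exp\big(-\min(y^2/t,\,y)/K\big),\label{bern}\\
\PP(\Gamma(t)>y)\le Kte^{-y},\qquad\PP(G(t)>y)\le Kte^{-y/(KL_1)}.\label{small}
\end{gather}

\begin{lemma}\label{account}
\begin{enumerate}
\item At any stage when the pending blocks partition $(0,t]$,
$$\eps t+\Xi(t)-V(t)\le\sum_{J\text{ pending}}\big(\iota(J)-h|J|\big)\le\eps t+\Xi(t).$$
\item If draw $i$ is made at time $t$, then $i\le Dt$ and
$$H_i\ge\eps t/2+h\mu\sqrt t-F(t).$$
\item $|W(t)-\eps t/(2h)|\le C_1(F(t)+G(t))$, where $C_1$ depends only on $a,q,\mu$.
\end{enumerate}
\end{lemma}

\begin{pf}
The sum $S$ in (i) equals $\eps t+\Xi(t)-\sum g(J)$, which proves (i). By the definition of $\chi$,
\begin{equation}\label{count}
t+\frac S{2h}-(\mu+1)V(t)\le\sum_{J\text{ pending}}\chi(J)\le t+\frac S{2h}-\mu\sqrt t .
\end{equation}
Applying this at the last marker not after $t$ gives (iii).

For (ii), the bound $i\le Dt$ follows from (\ref{quota}). The weight pushed before the draw is $\sum\iota(J)$ over a pending list that partitions $(0,t]$. So $P_i\ge(h+\eps)t+\Xi(t)-V(t)$. Applying (\ref{count}) after the current block has been processed gives $hi\le ht+(\eps t+\Xi(t))/2-h\mu\sqrt t$. Finally, $H_i=P_i-hi-\Upsilon(i)$.
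\end{pf}

\begin{lemma}\label{decline}
For $2\le k\le k_*$, the first $k$-block is declined with probability at most $\sum_{m\ge1}KR^m\exp(-\beta^2m/(K\Lambda^2))$.
\end{lemma}

\begin{pf}
Suppose that (\ref{test}) holds for the suffix $(s,T_k]$, with $m_i=m$. Then $s$ is a $(k+1-m)$-marker in $[0,T_k)$. The expected number of such markers is at most $KR^m$. The left side of (\ref{test}) is at most $\eps(T_k-s)+\Xi(T_k)-\Xi(s)$, and also at most $(T_k-s)\log a$. Restarting at $s$ and writing $T=T_k$, it suffices to bound the probability that
$$\beta\sqrt{mT}<\min\big(\eps T+\Xi(T),\ T\log a\big)$$
by $K\exp(-\beta^2m/(K\Lambda^2))$.

If $\eps T>\beta\sqrt{mT}/2$, then $T>\beta^2mL_k/(4\Lambda^2R)$ by (\ref{kstar}), and Lemma \ref{markers}(ii) applies.

Otherwise $\Xi(T)>\beta\sqrt{mT}/2$. Suppose that $2^i\le T<2^{i+1}$. Then $\max_{s\le2^{i+1}}\Xi(s)$ exceeds $y=\beta\sqrt{m2^i}/2$, and $y\le2^{i+1}\log a$. By (\ref{bern}) and Cauchy--Schwarz, this case has probability at most
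$$Ke^{-\beta^2m/K}\sum_i\PP(2^i\le T<2^{i+1})^{1/2}.$$
By Lemma \ref{markers}(i),(ii), the probability in the sum is at most $K\min(\xi,e^{-\xi/K})$, where $\xi=2^i/L_k$. So the sum is at most $K$.
\end{pf}

We shall use the following inequality. Suppose that $(Y_i)$ is adapted, that $\EE(e^{Y_i}\mid\text{past})\le M$, and that $\nu$ is a finite stopping time. Then
\begin{equation}\label{rs}
\EE\exp\Big(\frac12\sum_{i\le\nu}Y_i\Big)\le(\EE M^\nu)^{1/2}.
\end{equation}
This follows from Cauchy--Schwarz, since $M^{-n}\exp\sum_{i\le n}Y_i$ is a supermartingale. We write $\|Y\|_\psi=\inf\{r:\EE e^{|Y|/r}\le2\}$. By Jensen's inequality, $\EE e^{|Y|/r}\le M$ with $M\ge2$ implies $\|Y\|_\psi\le r\log_2M$.

\begin{lemma}\label{cost}
If $\beta$ is large enough in terms of $a,q,\Lambda$, then for all $k\le k_*$ and $t\ge1$,
$$\|V(T_k)\|_\psi\le K\sqrt{L_k},\qquad\EE\exp\frac{V(t)}{K\sqrt{L_k}}\le2e^{at/L_k}.$$
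\end{lemma}

\begin{pf}
Let $I$ be the first $k$-block, and set $v(I)=g(I)=0$ if it is declined. It is accepted with label $\lambda$ with probability $e^{-g}$, where $g$ is the corresponding value of $g(I)$. At most $a\ell(\ell+1)^a$ labels of length $\ell$ are possible. By Cauchy--Schwarz and Lemma \ref{markers}(ii),
$$\EE e^{g(I)/2}\le1+\sum_\ell\big(a\ell(\ell+1)^a\,\PP(T_k=\ell)\big)^{1/2}\le KL_k^{a+2}.$$
It follows that $\|v(I)\|_\psi\le K\sqrt{L_k}$.

For any block $J$, let $v^+(J)$ be the total cost of the pending blocks in $J$ just after $J$ is processed. If $J$ has level $j\ge2$, let $v^-(J)$ be the sum of $v^+$ over its $(j-1)$-blocks. Then $v^+(J)$ is $v(J)$ if $J$ is accepted, and $v^-(J)$ if it is declined.

Let $\nu$ be the number of $(k-1)$-blocks in $I$. By Lemma \ref{markers}(iii), there is $\delta\in(0,1)$, depending only on $a$ and $q$, with $\EE(1+\delta)^\nu\le4$. There is also $K_0$, depending only on $a$ and $q$, such that $\EE e^{\sigma_kv(I)}\le1+\delta/2$ for $\sigma_k=1/(K_0\sqrt{L_k})$. By Lemma \ref{decline}, we can choose $\beta$ so that $I$ is declined with probability at most $\delta^2/8$ for all $k\le k_*$.

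We show by induction on $k\le k_*$ that $\EE e^{\sigma_kv^+(I)}\le1+\delta$. This holds for $k=1$. For $k\ge2$ we have $4\sigma_k\le\sigma_{k-1}$, so (\ref{rs}) gives
\begin{equation}\label{vminus}
\EE e^{2\sigma_kv^-(I)}\le2 .
\end{equation}
By Cauchy--Schwarz, $\EE e^{\sigma_kv^+(I)}\le1+\delta/2+(2\delta^2/8)^{1/2}=1+\delta$.

This proves the first assertion for $k=1$. For $k\ge2$, the total pending cost is largest just after some $1$-block is processed. It is then at most the sum of $v^-$ over the blocks of levels $2,\dots,k$ that contain this $1$-block. Hence
$$V(T_k)\le\sum_{j=2}^kM_j,\qquad M_j=\max\{v^-(J):J\text{ is a $j$-block in }I\}.$$
By (\ref{vminus}) and Lemma \ref{markers}(iii), $\EE e^{2\sigma_jM_j}\le KR^{k-j}$. So $\|M_j\|_\psi\le K(1+k-j)\sqrt{L_j}$, and summing over $j$ gives the first assertion.

Acceptances at levels above $k$ do not increase the cost. So $V(t)$ is at most the sum, over the $k$-blocks that begin before $t$, of the maximal cost within each of them. There are at most $1+N_k(t)$ such blocks. The second assertion now follows from (\ref{rs}) with $M=2$ and Lemma \ref{markers}(i).
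\end{pf}

Split according to the value of $\lceil T_k/L_k\rceil$, and use Cauchy--Schwarz, (\ref{bern}), (\ref{small}) and Lemma \ref{cost}. For $k\le k_*$ this gives
\begin{equation}\label{moments}
\|F(T_k)\|_4\le K\sqrt{L_k},\quad\|\Gamma(T_k)\|_4\le K\log L_k,\quad\|G(T_k)\|_4\le KL_1\log L_k .
\end{equation}

Call a block {\bf faulty} if an unknown draw is made while processing it. The next lemma shows that faulty blocks are much rarer than the square-root margins could tolerate.

\begin{lemma}\label{faults}
There is a choice of $\mu$, depending only on $a$ and $q$, for which the following holds. Let $k\le k_*$, and consider any stage after a $k$-block $I$ has begun and before it is processed. Given the input so far, the expected number of faulty blocks still to be processed, up to and including $I$, is at most $5^k$.
\end{lemma}

\begin{pf}
Let $\kappa_k$ be the supremum of these conditional expectations. It is finite by Lemma \ref{markers}, and $\kappa_1\le1$. Let $k\ge2$, and assume that $\kappa_{k-1}\le5^{k-1}$.

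We first prove that in the standard run, with probability at least $1/2$, no block of level below $k$ that ends in $(T_{k-1},T_k]$ is faulty. Let $f$ be the number of faulty blocks up to and including the first $(k-1)$-block. Suppose that the event fails, and let $i$ be the first unknown draw made after time $T_{k-1}$. By Lemmas \ref{track} and \ref{account}(ii),
$$h\mu\sqrt{T_{k-1}}-F(T_k)\le H_i\le\Delta_i\le(f+1)\Gamma(T_k).$$
We have $\EE f\le5^{k-1}$. By Markov's inequality, (\ref{moments}) and (\ref{kstar}),
$$F(T_k)+(f+1)\Gamma(T_k)\le K\sqrt{L_k}$$
with probability at least $3/4$. By Lemma \ref{markers}(i), $T_{k-1}\ge L_k/(4aR)$ with probability at least $3/4$. If $\mu>2K\sqrt{a^{w+1}}/h$, these two bounds contradict the first display. This proves the claim.

Now start from any stage as in the lemma. Finishing the current $(k-1)$-block contributes at most $\kappa_{k-1}$ faulty blocks in expectation. Suppose that this block ends at a time $s$ which is not the end of $I$. The next $(k-1)$-block contributes at most $\kappa_{k-1}$ more. Apply the claim to the run restarted at $s$, and use Lemma \ref{track}(i) to compare the trackers. With conditional probability at least $1/2$, there is no further faulty block before $I$ itself, which contributes at most $1$. Otherwise we stop at the first further faulty block and begin the argument again. Therefore
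$$\kappa_k\le2\kappa_{k-1}+1+\kappa_k/2,$$
and so $\kappa_k\le4\kappa_{k-1}+2\le5^k$.
\end{pf}

\begin{lemma}\label{oneblock}
For $k\le k_*$, the number of unknown outputs at times $1,\dots,T_k$ has $L^2$ norm at most $C\sqrt{L_k}$.
\end{lemma}

\begin{pf}
Let $f$ be the number of faulty blocks up to and including the first $k$-block. Applying Lemma \ref{faults} and Markov's inequality after every $2\cdot5^k$ faulty blocks gives $\PP(f\ge2\cdot5^kj)\le2^{-j}$. So $\|f\|_4\le K5^k$.

Apply Lemmas \ref{track} and \ref{account}(ii) to the last unknown draw made before time $T_k$. They show that the number of such draws is at most $K(F(T_k)+f\,\Gamma(T_k))$. The number of entries of the initial stack that are output by time $T_k$ is
$$1-\min_{t<T_k}W(t)\le1+C_1\big(F(T_k)+G(T_k)\big).$$
Now use (\ref{moments}), (\ref{kstar}) and $L_1\le a^{w_1}$.
\end{pf}

This lemma will give the factor $n^{-1/2}$. For the exponential factor, assume in the next two lemmas that $\eps>0$. Put $L=\lceil L_{k_*}\rceil$, so that $\Lambda^2\le\eps^2L\le2\Lambda^2R$. Let $k'=k_*+d$, where the integer $d\ge1$ is chosen after all the other parameters. Say that the standard run {\bf fails} at time $t\ge1$ if one of the following occurs.
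\begin{itemize}
\item[(a)] The time $t$ has level $\ell>k'$, and $\eps t+\Xi(t)-V(t)\le\beta\sqrt{(\ell+1-k')t}$.
\item[(b)] We have $t=L$, and the total depth lost so far exceeds $\eps L/10$.
\item[(c)] We have $t>L$, and an unknown draw is made at time $t$.
\item[(d)] We have $t\ge2L$ and $W(t)\le W(L)$.
\end{itemize}
The time $\tau$ of the first failure is a stopping time for the input.

\begin{lemma}\label{attempt}
The parameters $\Lambda$ and $d$ can be chosen, depending only on $a$ and $q$, so that $\PP(\tau<\infty)\le1/2$ and $\PP((j-1)L<\tau\le jL)\le Ce^{-cj}$ for all $j\ge1$.
\end{lemma}

\begin{pf}
Let $\eta=\min(1/10,\,1/(20C_1h))$. Let $\mathcal E_j$ be the event
$$F(jL)+G(jL)+\Gamma(jL)>\eta\eps jL .$$
Note that $\eps jL\ge\Lambda j\sqrt L$. By Lemma \ref{cost}, (\ref{bern}) and (\ref{small}),
$$\PP(\mathcal E_j)\le2e^{2aj-\eta\Lambda j/K}+4e^{-\eta^2\Lambda j/K}+KjL\,e^{-\eta\Lambda j\sqrt L/(KL_1)} .$$
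So $\PP(\mathcal E_j)\le e^{-j}$ for all $j\ge2$, if $\Lambda$ is large in terms of $a,q,\mu,w_0$.

Consider (b). The expected number of $k_*$-blocks that begin before $L$ is at most $1+2a$. The expected number of blocks of higher level that end by time $L$ is at most $a$. By Lemma \ref{faults}, the expected number of faulty blocks up to time $L$ is at most $K5^{k_*}$. By Lemma \ref{track}(ii), (\ref{small}) and (\ref{kstar}), the depth lost by time $L$ is at most $K\sqrt L$ with probability at least $9/10$. Since $\eps L\ge\Lambda\sqrt L$, failure (b) has probability at most $1/10$ when $\Lambda$ is large. We now fix $\Lambda$, and then $\beta$.

Suppose that $\tau=t\in((j-1)L,jL]$ with $j\ge2$, and that $\mathcal E_j$ does not occur. Then $F(t)+G(t)+\Gamma(t)\le2\eta\eps t$.

The failure is not of type (c). If it were, Lemmas \ref{track} and \ref{account}(ii), applied to the first unknown draw after time $L$, would give
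$$\eps t/2-F(t)\le\eps L/10+\Gamma(t),$$
which is false. It is not of type (d) either, since for $t\ge2L$ Lemma \ref{account}(iii) gives
$$W(t)-W(L)\ge\eps t/(4h)-4C_1\eta\eps t>0 .$$
So it is of type (a). Since $\eps t+\Xi(t)-V(t)\ge\eps t/2$, the level $\ell$ of $t$ satisfies
$$\ell>k'\quad\text{and}\quad\ell+1-k'\ge\frac{\eps^2t}{4\beta^2}\ge\frac{\Lambda^2(j-1)}{4\beta^2}.$$
This last conclusion also holds for a failure of type (a) when $j=1$. By Lemma \ref{markers}(i), the interval $((j-1)L,jL]$ contains such a marker with probability at most $CR^{-d}e^{-cj}$, where $C$ and $c$ do not depend on $d$. Choose $d$ so that these bounds sum to at most $1/10$. As $\sum_{j\ge2}e^{-j}<3/10$, both assertions follow.
\end{pf}

\begin{lemma}\label{renew}
With probability at least $1-Ce^{-cn/L}$, the input is settled at $t$ with radius $t$ for every $t>n$.
\end{lemma}

\begin{pf}
Start an auxiliary run at the first $k'$-marker after time $0$. If it fails, start another at the first $k'$-marker after the failure, and so on.

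By Lemma \ref{markers}(ii), the waiting times have exponential tails on the scale $L_{k'}\le CL$. Take $c$ small. Conditionally on the past, the sum $Y$ of a waiting time and the following failure time then satisfies $\EE(e^{cY/L};\,Y<\infty)\le3/4$, by Lemma \ref{attempt}. Summing a geometric series, we see that some auxiliary run never fails, and that its starting time $s$ satisfies $\EE e^{cs/L}\le C$. It remains to show that $X$ is settled at $t$ with radius $t$ for all $t>s+2L$.

In this auxiliary run, the stack is higher at the end of time $t-1$ than at the end of time $s+L$, since (d) never occurs. So the output at $t$ was drawn after time $s+L$. Since (c) never occurs, it is known.

Now take any run that starts at or before $0$ and whose input agrees with $X$ on $[0,t-1]$. Call it the long run. In it, $s$ has level at least $k'$. We check by induction over the stages that, from the end of time $s$ until the output at $t$, it makes the same pushes and draws as the auxiliary run.

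Blocks of the long run that begin at or after $s$ are treated alike in both runs, by Lemma \ref{product}. Any other block of the long run processed in this period begins before $s$. So it has a level $k>k'$, and it ends at a marker $t'$ of level $\ell\ge k$. It corresponds to the $k$-block $(s,t']$ of the auxiliary run. In both runs the test (\ref{test}) includes the suffix $(s,t']$, with the same pending blocks and with $m_i\le\ell+1-k'$. Since (a) never occurs, Lemma \ref{account}(i) shows that both runs decline. This completes the induction.

Thus after time $s$ the long run is the auxiliary run with some initial register and stack. Its output at $t$ is therefore the known output of the auxiliary run.
\end{pf}

\begin{pfof}{Theorem \ref{main}}
Let $\Theta$ be the number of $t\in(n,2n]$ at which $X$ is not settled with radius $t$. By stationarity,
\begin{equation}\label{avg}
\PP_p(X\text{ is not settled at $0$ with radius }2n)\le\EE\Theta/n .
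\end{equation}
We may assume that $n\ge L_1$, since $L_1\le a^{w_1}$ and $\eps\le\log a$. Let $k$ be the largest integer with $k\le k_*$ and $L_k\le n$.

In the standard run, cover $(0,2n]$ by the interval $(0,T_1]$, the $j$-blocks in $(T_j,T_{j+1}]$ for $1\le j<k$, and the $k$-blocks that begin in $[T_k,2n)$. Let $(s,s']$ be one of these blocks, of level $j$. Then $s$ is a $j$-marker in every run that starts at or before $0$ and whose input agrees with $X$ on $[0,s]$. By Lemma \ref{product}, $X$ is settled with radius $t$ at each $t\in(s,s']$ whose output is known in the run started at $s$. By Lemma \ref{oneblock}, the number of other times in the block has conditional second moment at most $CL_j$.

Suppose that $\nu_j$ blocks of level $j$ are used. Whether the $m$-th of them is used is decided by the time it begins. So the triangle inequality and Lemma \ref{markers} give
\begin{align*}
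\|\Theta\|_2&\le\|T_1\|_2+C\sum_{j\le k}\sqrt{L_j}\sum_{m\ge1}\PP(\nu_j\ge m)^{1/2}\\
&\le C+C\sum_{j<k}\sqrt{L_j}+C\sqrt{L_k}\,\frac n{L_k}\ \le\ \frac{Cn}{\sqrt{L_k}} .
\end{align*}

If $k<k_*$, then $n<RL_k$. So $\EE\Theta\le C\sqrt n$, and $\eps^2n\le\Lambda^2R$ by (\ref{kstar}). If $k=k_*$, then Lemma \ref{renew} gives
$$\EE\Theta\le\|\Theta\|_2\,\PP(\Theta>0)^{1/2}\le C\sqrt n\,\sqrt{n/L}\,e^{-cn/L},$$
and $1/L\ge\eps^2/(2\Lambda^2R)$. In both cases $\EE\Theta\le C\sqrt n\,e^{-c\eps^2n}$. By (\ref{avg}), $\PP_p(\Omega)=1$ and the tail bound holds.

Finally, start a run at time $-M$ with a random register and stack as in the standard run. Its outputs are i.i.d.\ with law $q$, by Lemma \ref{exact}. On any fixed finite interval they agree with $\varphi(X)$, with probability tending to $1$ as $M\to\infty$. So $\varphi(X)$ has law $\PP_q$.
\end{pfof}

\section{Limitations of universal codes}

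In the setting of Theorem \ref{lower}, the set $\Omega$ is dense. For any $x\in\A^\z$, say that $x$ is {\bf decided} at $t$ with radius $n$ if $\varphi(\cdot)_t$ is constant on the points of $\Omega$ that agree with $x$ on $[t-n,t+n]$. This extends $\varphi$ to all $x$ that are decided at every $t$.

\subsection{Equal entropies}

The first half of the following argument adapts that of Harvey and Peres \cite{hp}.

\begin{pfof}{Theorem \ref{lower}(i)}
Let $Y=\varphi(X)$. Let $M_n$ count the $t\in[1,n]$ at which $X$ is not decided with radius $\min(t-1,n-t)$. It is a function of $X_1,\dots,X_n$, and $\EE_pM_n\le2\EE_p\min(N_\varphi,n)$. Suppose that $\EE_pM_n=o(\sqrt n)$ along a subsequence, to which we now restrict. Put
$$I_n=-\sum_{t=1}^n\log p(X_t)-nh,\qquad J_n=-\sum_{t=1}^n\log q(Y_t)-nh .$$
Each value of $(X_1,\dots,X_n)$ allows at most $b^{M_n}$ values of $(Y_1,\dots,Y_n)$. A union bound gives $\PP_p(J_n>I_n+M_n\log b+y)\le e^{-y}$. So $\EE_p(J_n-I_n)^+=o(\sqrt n)$. Both variables have mean zero, and hence $\EE_p|J_n-I_n|=o(\sqrt n)$.

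Let $p_n(i)=p(i)+n^{-1/2}(1/a-p(i))$. This vector has full support and $h(p_n)>h$. The density of the law of $(X_1,\dots,X_n)$ under $\PP_{p_n}$, with respect to its law under $\PP_p$, has bounded second moment. Also, $J_n$ is within $KM_n$ of a function of $X_1,\dots,X_n$. It follows that $(J_n-I_n)/\sqrt n\to0$ in $\PP_{p_n}$-probability.

Under $\PP_{p_n}$, both $I_n$ and $J_n$ are sums of i.i.d.\ variables and have variance $O(n)$. The mean of $J_n$ is $0$, while
$$\EE_{p_n}I_n=\sqrt n\Big(-\frac1a\sum_i\log p(i)-h\Big)\ge\sqrt n\,(\log a-h).$$
Since $p$ is not uniform, $h<\log a$. This contradicts the convergence in probability.
\end{pfof}

\subsection{Unequal entropies}

\begin{pfof}{Theorem \ref{lower}(ii)}
We may assume that $\alpha>0$. Let $\delta_*$ be the point mass at a most likely symbol of $p$. For complex $s$ put $p_s=p+s(\delta_*-p)$. Then
$$\sum_i|p_s(i)|^2/p(i)=1+|s|^2\big(1/\max_ip(i)-1\big)\le e^{a|s|^2}.$$

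Fix $y\in\B^m$. Let $E_n$ be the event that $n$ is the least radius with which $x$ is decided at all of $1,\dots,m$, and that the decided values spell $y$. This event depends on $2n+m$ coordinates, and $\PP_p(E_n)=O(e^{-\alpha n})$. The function $f_n(s)=\PP_{p_s}(E_n)$ is a polynomial in $s$. By Cauchy--Schwarz,
$$|f_n(s)|\le\PP_p(E_n)^{1/2}e^{a|s|^2(n+m/2)} .$$
So $\sum_nf_n$ is analytic in the disc $|s|^2<\alpha/(2a)$. For small real $s$ it equals $\prod_tq(y_t)$, by the hypothesis on $\varphi$. It therefore has this value throughout the disc.

For each $s\in(0,1)$ in the disc, the extension of $\varphi$ is thus a homomorphism from $B(p_s)$ to $B(q)$, and so $h(p_s)\ge h(q)$. The function $s\mapsto h(p_s)$ is concave, with derivative $-\gamma$ at $0$. Hence $s\gamma\le\eps$ for all such $s$. Since $\eps<\gamma$, we get $\sqrt{\alpha/(2a)}\le\eps/\gamma$.
\end{pfof}

\subsection{Isomorphisms}

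\begin{pfof}{Theorem \ref{noiso}}
Let $\psi$ be the finitary inverse of $\varphi$ under $\PP_p$. For $j\in\A$, let $O_j\subseteq\B^\z$ be the union of the cylinders on which $\psi(\cdot)_0=j$ wherever $\psi$ is defined. This set is open, and $\PP_q(O_j)=p(j)$.

Suppose that $x\in\Omega$ has all its symbols in $\operatorname{supp}p$, that $\varphi(x)\in O_j$, and that $x_0\ne j$. Since $\varphi$ is finitary, the last two properties hold for all points of $\Omega$ in some cylinder around $x$. This cylinder has positive $\PP_p$-measure, which contradicts $\psi\circ\varphi=\mathrm{id}$.

So, $\PP_{p'}$-almost surely, $\varphi(x)\in O_j$ implies $x_0=j$. Hence $p'(j)\ge\PP_q(O_j)=p(j)$ for every $j$, and $p'=p$.
\end{pfof}

The condition on supports cannot be dropped. If neither support contains the other, a finitary map can identify the source by looking for a symbol that lies in only one of them, and then apply an isomorphism from \cite{ks2}.

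\section*{Open Problems}

\begin{enumerate}
\item Theorem \ref{lower}(ii) uses universality. Can a map designed for a single source with gap $\eps$ have an exponential rate of larger order than $\eps^2$?
\item Can a universal finitary map be invertible, with a merely measurable inverse, for every source of entropy $h(q)$?
\item Is there a single finitary map that serves all irreducible Markov sources on $\A$ of entropy at least $h(q)$, with exponential tails whenever the inequality is strict?
\end{enumerate}

\end{document}
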